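\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ra}{\rightarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{The exponent of a product of Prym-Tyurin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H40, 14K10}
\keywords{Prym-Tyurin variety, exponent, gonality}

\begin{abstract}
The product of the Jacobians of $m$ curves of gonality $n$ is known to be a Prym-Tyurin variety of exponent $n^{m-1}$ when the pencils are simply ramified. We extend this construction to arbitrary Prym-Tyurin varieties, and lower the exponent by a factor exponential in $m$ in two cases. Any product of $m$ elliptic curves has exponent $2^{\lceil m/2\rceil+1}$, and the $m$-th power of the Jacobian of a simple $n$-fold covering of $\P^1$ has exponent $(n\cdot n!)^{\lceil m/(n-1)\rceil}$. We also prove lower bounds valid in every genus. In particular, the product of a very general Jacobian of dimension $g$ and a very general elliptic curve has exponent $e$ if and only if $e\geq g/2+1$.
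\end{abstract}
\maketitle

\section{Introduction}

A principally polarized abelian variety $P$ is a {\it Prym-Tyurin variety of exponent} $q$ if it can be embedded in the Jacobian of a smooth connected projective curve in such a way that the canonical polarization restricts to $q$ times that of $P$. Suppose that $P_1,\ldots,P_m$ are Prym-Tyurin varieties. We ask which exponents occur for $P_1\times\cdots\times P_m$ with its product polarization.

The known answers come from fibre products over $\P^1$. Mumford \cite[p.~346]{M} obtained exponent $2$ for two hyperelliptic Jacobians. Trigonal curves were treated in \cite{LRR} and $n$-gonal curves in \cite{S}. Carocca, Lange, Rodr\'iguez and Rojas \cite[Theorem 1.1]{clrr1} considered two Prym-Tyurin varieties of the same exponent $q$, presented by the same group $G$, subgroup $H$ and representations. Under an additional assumption on the fibre product, they showed that the product has exponent $[G:H]q$. In \cite{clrr2} they obtained the exponent $n^{m-1}$ for the Jacobians of $m$ simple $n$-fold coverings of $\P^1$.

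Our first result, which is elementary, dispenses with all these hypotheses. We say that $P$ has a {\it $(q,n)$-structure} if it is a Prym-Tyurin variety of exponent $q$ in the Jacobian of a curve with a map of degree $n$ to $\P^1$. A presentation in the sense of \cite{clrr1} gives a $(q,[G:H])$-structure.

\begin{thm} \label{thm1.1}
Suppose $P_i$ has a $(q_i,n_i)$-structure for $i=1,\ldots,m$, and set $N=n_1\cdots n_m$. Then $P_1\times\cdots\times P_m$ has an $(e,N)$-structure for every common multiple $e$ of the numbers $q_iN/n_i$.
\end{thm}

For $n$-gonal Jacobians this gives $n^{m-1}$ again. One might expect this to be the least possible exponent, at any rate for very general curves. Our main result shows that it can be exponentially far from that.

\begin{thm} \label{thm1.2}
{\em (a):} The product of any $m$ elliptic curves is a Prym-Tyurin variety of exponent
$$
2^{\lceil m/2\rceil+1}.
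$$
{\em (b):} Let $X$ be a curve of positive genus with a simply ramified covering $X\ra\P^1$ of degree $n\geq 3$. Then $(JX)^m$ is a Prym-Tyurin variety of exponent
$$
(n\cdot n!)^{\lceil m/(n-1)\rceil}.
$$
\end{thm}

Up to a bounded factor, the exponent in (a) is the square root of $2^{m-1}$, and it is smaller than $2^{m-1}$ for all $m\geq 6$. In (b) the growth rate $n$ is replaced by $(n\cdot n!)^{1/(n-1)}$. This is smaller than $n$ for all $n\geq 5$, and asymptotic to $n/\exp(1)$. In particular (b) improves the growth rate for the general curve of every genus $g\geq 7$.

Curves whose Jacobians have prescribed elliptic curves as {\it isogeny} factors were constructed as fibre products in \cite{H} and \cite{RR}. The idea of taking the elliptic curves in pairs comes from that setting, where one can use the classical curves of genus $2$ covering two given elliptic curves (see \cite{HLP}). These curves do not yield an embedding of the product. The new point in (a) is a hyperelliptic curve whose Jacobian contains $E_1\times E_2$ itself.\\

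In the second part of the paper we bound the exponent from below. We allow all curves, not only fibre products, and make no assumption on the size of the genera. Set
$$
\kappa(h)=\min\{h,\,8\sqrt h\}.
$$

\begin{thm} \label{thm1.3}
Let $(X,Y)$ be a very general pair of curves of genera $g\geq h\geq 1$, and let $n=\lfloor (g+3)/2\rfloor$.\\
{\em (a):} $JX\times JY$ is a Prym-Tyurin variety of every exponent $e\geq n$.\\
{\em (b):} If $JX\times JY$ is a Prym-Tyurin variety of exponent $e$, then $e\geq n/\kappa(h)$.\\
In particular, for $h=1$ the exponents which occur are exactly the integers $e\geq n$.
\end{thm}

So the least exponent grows linearly in $g$ for fixed $h$, and it always exceeds $\sqrt g/16$, although both factors have exponent $1$. Hence the factor $[G:H]$ in \cite{clrr1} cannot be replaced by any function of $q$.

Two questions remain open. We expect the least exponent in Theorem \ref{thm1.3} to be $n$ for all $h\leq g$, but prove this only for $h=1$. Also, we do not know whether the growth rates in Theorem \ref{thm1.2} are optimal.

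Section 2 fixes the notation. Theorem \ref{thm1.1} is proved in Section 3, and Theorem \ref{thm1.2} in Sections 4 and 5. Section 6 contains two auxiliary results on curves in a very general Jacobian, from which Theorem \ref{thm1.3} is deduced by degeneration in Section 7.

The ground field is $\C$. Curves are smooth, connected and projective, unless they are given as subvarieties or as special fibres.

\section{Preliminaries}

Let $(P,\theta)$ be a principally polarized abelian variety of dimension $g$. A morphism $\varphi:X\ra P$ from a curve induces a homomorphism $\varphi_*:JX\ra P$. Identifying $JX$ and $P$ with their duals, we denote the dual homomorphism by $\varphi^*:P\ra JX$.

\begin{lem} \label{lem2.1}
$P$ is a Prym-Tyurin variety of exponent $q$ in $JX$ if and only if there is a morphism $\varphi:X\ra P$ such that $\varphi_*\varphi^*=q$ and $H_1(X,\Z)\ra H_1(P,\Z)$ is surjective.
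\end{lem}

\begin{proof}
Every homomorphism $P\ra JX$ has the form $\varphi^*$. The pull-back of the canonical polarization under $\varphi^*$ corresponds to the endomorphism $\varphi_*\varphi^*$. Finally, a homomorphism of complex tori is injective exactly when its dual is surjective on lattices.
\end{proof}

This is a form of Welters' criterion. If $\varphi_*\varphi^*=q$, then the cycle $\varphi_*[X]$ has class $q\,\theta^{g-1}/(g-1)!$, so that $\deg\varphi^*\theta=qg$ (see \cite[Section 12.2]{bl}).

A very general curve $X$ of genus $g\geq1$ satisfies $\End(JX)=\Z$. By the Brill-Noether theorem \cite[Chapter V]{ACGH} its gonality is $n=\lfloor(g+3)/2\rfloor$. Moreover, it has a map to $\P^1$ of every degree $e\geq n$. Indeed, for $n\leq e\leq g+1$ we have $\dim W^1_e=2e-g-2$, so $W^1_e$ is not contained in $W^1_{e-1}+X$. For larger $e$ the general line bundle of degree $e$ is base point free.

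\section{The construction}

\begin{prop} \label{prop3.1}
Let $f_i:X_i\ra\P^1$ be coverings of degree $n_i$ and let $b_i$ be positive integers, for $i=1,\ldots,m$. Set $N=n_1\cdots n_m$. There are a curve $X$ with a map of degree $N$ to $\P^1$ and coverings $\pi_i:X\ra X_i$ such that\\
{\em (a):} $\deg\pi_i=b_iN/n_i$;\\
{\em (b):} $\pi_{j*}\pi_i^*:JX_i\ra JX_j$ is zero for $i\neq j$;\\
{\em (c):} $H_1(X,\Z)\ra\bigoplus_iH_1(X_i,\Z)$ is surjective.
\end{prop}

\begin{proof}
We first reduce to the case $b_i=1$. Choose a coordinate on $\P^1$ such that $0$ is not a branch point of $f_i$, and let $X_i'\ra X_i$ be the covering given by $s^{b_i}=f_i$. It has degree $b_i$ and is totally ramified over the zeros of $f_i$. Hence it has no nontrivial \'etale subcovering, and so it is surjective on $H_1$. The function $s$ has degree $n_i$ on $X_i'$. Thus we may replace $(X_i,f_i,b_i)$ by $(X_i',s,1)$.

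After composing the $f_i$ with automorphisms of $\P^1$, their branch loci are pairwise disjoint. Then $X=X_1\times_{\P^1}\cdots\times_{\P^1}X_m$ is smooth and the projections $\pi_i$ satisfy (a). Choose pairwise disjoint, smoothly embedded closed discs $U_i\subset\P^1$ such that the interior of $U_i$ contains the branch locus of $f_i$. The surface $X_i^\circ=f_i^{-1}(U_i)$ is the complement of $n_i$ open discs in $X_i$. So it is connected, and $H_1(X_i^\circ,\Z)\ra H_1(X_i,\Z)$ is surjective.

For $j\neq i$ the covering $f_j$ is trivial over $\P^1\setminus U_j$, which contains $U_i$. Therefore the loops in $U_i$, joined to a base point by a path avoiding the other discs, act transitively on the $i$-th coordinate of a fibre of $X\ra\P^1$ and trivially on the other coordinates. Hence $X$ is connected.

Moreover, the part of $X$ over $U_i$ is a disjoint union of copies of $X_i^\circ$, and $\pi_j$ maps each copy into a disc for $j\neq i$. So the image in (c) contains the $i$-th summand for every $i$.

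Finally, $\pi_{j*}\pi_i^*$ is a multiple of $f_j^*f_{i*}$, which factors through $J\P^1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Let $\varphi_i:X_i\ra P_i$ and $f_i:X_i\ra\P^1$ define the given structures. Apply Proposition \ref{prop3.1} with $b_i=en_i/(q_iN)$ and set
$$
\varphi=(\varphi_1\pi_1,\ldots,\varphi_m\pi_m):X\ra P_1\times\cdots\times P_m.
$$
By (a) and (b), $\varphi_*\varphi^*$ is diagonal with entries $q_i\deg\pi_i=e$. By (c), $\varphi$ is surjective on $H_1$. Now use Lemma \ref{lem2.1}.
\end{proof}

\begin{rem}
If the branch loci are disjoint to begin with and all $b_i$ equal $1$, then $X$ is the fibre product of the given coverings. So the conclusion of \cite[Theorem 1.1(b)]{clrr1} holds without its additional assumption.
\end{rem}

\begin{ex}
Let $X_1$ be a general tetragonal curve and $X_2$ a trigonal curve. The obvious structures of types $(1,4)$ and $(1,3)$ give the exponent $12$ for $JX_1\times JX_2$. But Recillas' construction \cite[Section 12.7]{bl} is a $(2,6)$-structure on $JX_1$, and this gives the exponent $6$.
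\end{ex}

\section{Products of elliptic curves}

In Theorem \ref{thm1.1} the degrees $n_i$ are multiplied together, whereas the exponents $q_i$ enter only through a common multiple. With many factors it therefore pays to lower the $n_i$ at the expense of the $q_i$. Mumford's construction gives a $(2,4)$-structure on a product of two elliptic curves. We replace it by the following one.

\begin{prop} \label{prop4.1}
The product of any two elliptic curves has a $(4,2)$-structure.
\end{prop}

Write the curves in Legendre form,
$$
E_1:\ u^2=F_1(x)=x(x-1)(x-\lambda),\qquad E_2:\ v^2=F_2(y)=y(y-1)(y-\mu).
$$

\begin{lem} \label{lem4.2}
The Legendre parameters can be chosen such that
\begin{equation} \label{eq4.1}
\lambda\mu\neq1,\qquad \lambda(\mu-1)\neq1,\qquad \mu(\lambda-1)\neq1,\qquad \lambda\mu\neq\lambda+\mu.
\end{equation}
\end{lem}

\begin{proof}
For given $\lambda$ at most four values of $\mu$ are excluded, and a curve with $j\neq0,1728$ has six Legendre parameters. By symmetry, only the case where both $j$-invariants lie in $\{0,1728\}$ remains. There we take $(\lambda,\mu)=(-1,2)$, $(-1,\zeta)$ or $(\zeta,\zeta)$, where $\zeta^2-\zeta+1=0$.
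\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4.1}]
Assume \eqref{eq4.1}, and let $Q\subset\P^2$ be the conic
$$
\frac{x(x-1)}{\lambda-1}+\frac{y(y-1)}{\mu-1}=xy.
$$
Its discriminant is a nonzero multiple of $\lambda\mu-1$, so $Q\simeq\P^1$. The functions $x$ and $y$ have the same polar divisor $H$ on $Q$, of degree $2$. Consider on $Q$ the divisor
$$
B=(0,0)+(0,1)+(1,0)+(1,\mu)+(\lambda,1)
$$
and the points $R_1=(\lambda,\lambda(\mu-1))$ and $R_2=(\mu(\lambda-1),\mu)$. By \eqref{eq4.1} these seven points are distinct. Intersecting $Q$ with the lines $x=0,1,\lambda$ and $y=0,1,\mu$, we find
\begin{equation} \label{eq4.2}
\Div F_1(x)=B+R_1-3H,\qquad \Div F_2(y)=B+R_2-3H.
\end{equation}
In particular none of $F_1$, $F_2$, $F_1F_2$ is a square in $\C(Q)$. So the curve $C$ with function field $\C(Q)(u,v)$ is a Galois covering of $Q$ with group $(\Z/2)^2$.

The function $t=v/u$ has square $F_2/F_1$, which by \eqref{eq4.2} has degree $1$ on $Q$. Hence $\C(Q)(t)=\C(t)$, and $t:C\ra\P^1$ has degree $2$. The double covering $\P^1\ra Q$ is branched only at $R_1$ and $R_2$, whereas $C\ra Q$ is branched at the points of $B$. So the points of $C$ over $B$ are ramification points of $t$.

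The maps $\pi_1=(x,u):C\ra E_1$ and $\pi_2=(y,v):C\ra E_2$ have degree $4$. The involution $\sigma:(u,v)\mapsto(u,-v)$ of $C$ over $Q$ satisfies $\pi_1\sigma=\pi_1$ and $\pi_2\sigma=-\pi_2$. Thus $\pi_{2*}\pi_1^*$ equals its own negative and vanishes, and so does its dual $\pi_{1*}\pi_2^*$. For $\varphi=(\pi_1,\pi_2):C\ra A=E_1\times E_2$ we obtain
$$
\varphi_*\varphi^*=4.
$$

It remains to show that $\varphi$ is surjective on $H_1$. The image contains $4H_1(A,\Z)$, so it suffices to prove surjectivity modulo $2$, that is, $\varphi_*(JC[2])=A[2]$. The difference of two ramification points of $t$ lies in $JC[2]$. Write $T_a\in E_1$ and $T_a'\in E_2$ for the points of order $2$ with abscissa $a$. The points of $C$ over $B$ are mapped by $\varphi$ to
$$
(T_0,T_0'),\quad (T_0,T_1'),\quad (T_1,T_0'),\quad (T_1,T_\mu'),\quad (T_\lambda,T_1').
$$
Among the differences of these points are $(0,T_\mu')$, $(0,T_1')$, $(T_\lambda,0)$ and $(T_1,0)$, which generate $A[2]$. Lemma \ref{lem2.1} gives the assertion.
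\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}(a)]
Divide the curves into $k=\lceil m/2\rceil$ groups, all of them pairs except for a single curve if $m$ is odd. A pair has a $(4,2)$-structure and a single curve has a $(1,2)$-structure. Theorem \ref{thm1.1} gives the exponent $4\cdot2^{k-1}$.
\end{proof}

\begin{rem}
The conic $Q$ defines a section of Inose's pencil $F_2(y)=t^2F_1(x)$ on the Kummer surface of $E_1\times E_2$. Sections of elliptic pencils on this surface are a known source of hyperelliptic curves in $E_1\times E_2$ (see for instance \cite{GL}). Our section is chosen so that the Weierstrass points generate all of $A[2]$. By \eqref{eq4.2}, $C$ is the normalized fibre product of two double coverings of $Q$ which share all their branch points but one. This is the opposite of the disjointness required in \cite{clrr1}.
\end{rem}

\section{Self-products of Jacobians}

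Let $X$ be a curve of genus $g\geq1$ and $f:X\ra\P^1$ a simply ramified covering of degree $n\geq3$. Its Galois closure $Z\ra\P^1$ has group $\mathbf S_n$, and a general point of $Z$ is an ordering of a fibre of $f$. Let $p_1,\ldots,p_n:Z\ra X$ be the projections. For $i\neq j$ we have $p_{j*}p_i^*(x)=(n-2)!\,(f^*f(x)-x)$. So on $JX$
\begin{equation} \label{eq5.1}
p_{i*}p_i^*=(n-1)!,\qquad p_{j*}p_i^*=-(n-2)!\quad(i\neq j).
\end{equation}

\begin{lem} \label{lem5.1}
The maps $p_1,\ldots,p_{n-1}$ induce a surjection $H_1(Z,\Z)\ra H_1(X,\Z)^{n-1}$.
\end{lem}

\begin{proof}
By the theorem of L\"uroth and Clebsch (see \cite[Section 1]{F}), there is a standard system of loops around the branch points of $f$ whose monodromies are $(1\,2)$, repeated $2g+2$ times, followed by $(1\,3),(1\,3),\ldots,(1\,n),(1\,n)$. So there is a closed disc $U$, containing the first $2g+2$ branch points, such that $f^{-1}(U)$ is the disjoint union of $n-2$ discs and a double covering $X^\circ$ of $U$ of genus $g$. The image of $H_1(X^\circ,\Z)$ in $H_1(X,\Z)$ contains a unimodular sublattice of rank $2g$, and hence is everything.

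Fix $i<n$. There is a component of $Z$ over $U$ on which the $i$-th and the $n$-th point of the fibre lie in $X^\circ$. It is mapped isomorphically to $X^\circ$ by $p_i$, and into a disc by $p_j$ for $j\neq i,n$. Thus the image of $H_1(Z,\Z)$ contains the $i$-th summand.
\end{proof}

By the lemma, $(JX)^{n-1}$ is embedded in $JZ$. By \eqref{eq5.1}, however, the factors are not orthogonal. One further copy of $X$ corrects this.

\begin{prop} \label{prop5.2}
$(JX)^{n-1}$ has an $(n\cdot n!,\,n\cdot n!)$-structure.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop3.1} to $Z\ra\P^1$ with $b_1=n-1$ and to $f$ with $b_2=1$. We obtain a curve $W$ of degree $n\cdot n!$ over $\P^1$, with maps $\pi_1:W\ra Z$ of degree $n(n-1)$ and $\pi_2:W\ra X$ of degree $n!$. Let $\alpha:X\ra JX$ be an Abel map, and set
$$
\varphi_i=\alpha p_i\pi_1+\alpha\pi_2:W\ra JX\qquad(1\leq i\leq n-1).
$$
Proposition \ref{prop3.1}(b) and \eqref{eq5.1} give
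$$
\varphi_{j*}\varphi_i^*=n(n-1)\,p_{j*}p_i^*+n!=
\begin{cases} n\cdot n! & \text{if } i=j,\\ 0&\text{if } i\neq j.\end{cases}
$$
By Proposition \ref{prop3.1}(c), every class in $H_1(Z,\Z)$ lifts to a class on $W$ which is killed by $\pi_2$. So Lemma \ref{lem5.1} shows that $(\varphi_1,\ldots,\varphi_{n-1})$ is surjective on $H_1$, and Lemma \ref{lem2.1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}(b)]
Let $k=\lceil m/(n-1)\rceil$. By Proposition \ref{prop5.2} and Theorem \ref{thm1.1}, $(JX)^{k(n-1)}$ is a Prym-Tyurin variety of exponent $(n\cdot n!)^k$. The same then holds for the product of its first $m$ factors.
\end{proof}

\section{Curves in a very general Jacobian}

We need to bound the gonality and the multiplicities of curves in a very general Jacobian. Both bounds are only tools here. We prove them in full, but claim no priority for them.

\subsection{Gonality}

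For very general abelian varieties, the gonality of curves was studied by Pirola \cite{P}, Voisin \cite{V} and Martin \cite{Ma}. Infinitesimal variations of Hodge structure were applied to curves in generic Jacobians in \cite{MNP}, building on \cite{BP}.

\begin{prop} \label{prop6.1}
Let $X$ be a very general curve of genus $g\geq1$. Then every curve $C$ with a nonconstant map to $JX$ has gonality at least $n=\lfloor(g+3)/2\rfloor$.
\end{prop}

\begin{proof}
We may assume $g\geq3$. Suppose the assertion is false. Then there is a family of data $(X,\,C\ra JX,\,f:C\ra\P^1)$ with $k=\deg f<n$, over a smooth base $S$ dominating $\mathcal M_g$. We work at a point of $S$ where the Kodaira-Spencer map to $H^1(T_X)$ is surjective, $\End(JX)=\Z$, and $X$ has gonality $n$. Note that $k<g$.

Let $\iota:H^1(X,\C)\ra H^1(C,\C)$ be the pull-back and $\iota'$ its adjoint for the cup products. Both are morphisms of variations of Hodge structure, and $\iota'\iota$ is multiplication by a nonzero integer $q$. We identify $V=H^0(K_X)$ with $\iota V\subset H^0(K_C)$. Then $\rho=\iota'/q$ is a projection of $H^0(K_C)$ onto $V$.

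Let $\xi$ be a tangent vector to $S$, with Kodaira-Spencer classes $\xi_C$ and $\xi_X$. For $v\in V$ and $w\in H^0(K_C)$, Griffiths' formula for the Gauss-Manin connection gives
$$
\langle\xi_C,\iota v\cdot w\rangle=(\nabla_\xi\,\iota v,w)_C=(\nabla_\xi v,\iota'w)_X=q\langle\xi_X,v\cdot\rho w\rangle .
$$
Since $\xi_X$ is arbitrary, we conclude that for $v_i\in V$ and $w_i\in H^0(K_C)$
\begin{equation} \label{eq6.1}
v_1w_2=v_2w_1\ \text{ on } C\quad\Longrightarrow\quad v_1\cdot\rho w_2=v_2\cdot\rho w_1\ \text{ on } X.
\end{equation}

For general $t\in\C$, let $N_t\subset V$ be the space of forms vanishing on $f^{-1}(t)$. By Riemann-Roch, $\dim N_t\geq g-k+1$. For $v\in N_t$ the form $v/(t-f)$ is holomorphic on $C$. By \eqref{eq6.1} there is a rational function $c_t$ on $X$ such that
\begin{equation} \label{eq6.2}
\rho\Bigl(\frac{v}{t-f}\Bigr)=c_t\,v\qquad\text{for all } v\in N_t.
\end{equation}
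Suppose $c_t$ is nonconstant, with polar divisor $D$. Then $h^0(D)\geq2$ and $N_t\subset H^0(K_X-D)$, so $h^0(D)\geq\deg D-k+2$. Subtracting $h^0(D)-2$ points from $D$, we get a pencil of degree at most $k$ on $X$, which is impossible. Hence $c_t\in\C$.

The rational $1$-forms on $C$ form a vector space of dimension $k<g$ over $\C(f)$. So there is a relation $\sum_{i=0}^{\delta}v_if^i=0$ with $v_i\in V$ and $v_\delta\neq0$. Take $\delta$ minimal. Then $\delta\geq1$, and the polynomial $v(t)=\sum v_it^i$ has no zero in $\C$. For general $t$ we have $v(t)\in N_t$, so
$$
w(t)=\frac{v(t)}{t-f}=\sum_{i=1}^{\delta}v_i\,\frac{t^i-f^i}{t-f}
$$
is holomorphic on $C$. Thus $w(t)$ is a polynomial in $t$ with coefficients in $H^0(K_C)$ and leading term $v_\delta t^{\delta-1}$. The polynomial $\rho w(t)$ has the same leading term.

On the other hand $\rho w(t)=c_tv(t)$ by \eqref{eq6.2}. Since $v(t)$ has no zeros, $c_t$ is a polynomial in $t$. Comparing degrees gives a contradiction.
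\end{proof}

\subsection{Multiplicities}

The Seshadri constant $\varepsilon(JX)$ is the infimum of the ratios $(\theta\cdot\Gamma)/\mult_0\Gamma$ over all irreducible curves $\Gamma\subset JX$ through $0$. Lazarsfeld \cite{L1} used the difference map to show that it is at most $\sqrt g$. From the work of Buser and Sarnak he also deduced that it is at least a constant times $\log g$ for very general $X$. We obtain the lower bound we need from plane curves.

\begin{lem} \label{lem6.2}
Let $r\geq0$ and let $X$ be a smooth plane curve of degree $d\geq4r+3$. Then $\varepsilon(JX)\geq r+1$.
\end{lem}

\begin{proof}
Recall that $g-1=d(d-3)/2$ and that $X$ has gonality $d-1$. Suppose that $\theta\cdot\Gamma<(r+1)\mult_0\Gamma$ for some irreducible curve $\Gamma$. Set $H=\cO_X(r)$ and $s=h^0(H)=\binom{r+2}{2}$.

{\it Step 1: $h^0(H\otimes a)\geq s-r$ for all $a\in\pm\Gamma$.} Otherwise there is an effective divisor $F$ of degree $s-r-1$ with $h^0(H(-F)\otimes a)=0$. Since $\deg H\leq g-1$, we can add general points to $H(-F)$ and get a line bundle $L$ of degree $g-1$ with $h^0(L\otimes a)=0$ and $h^0(L)\geq r+1$. By Riemann's singularity theorem, the theta divisor $\{b\mid h^0(L\otimes b)>0\}$ has multiplicity at least $r+1$ at $0$. By our assumption it must contain $\Gamma$ and $-\Gamma$. But it does not contain $a$.

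{\it Step 2: every $a\in\Gamma$ has the form $\cO_X(D-D')$, with $D$ and $D'$ effective of degree at most $r$.} Let $\{\sigma_i\}$ and $\{\sigma_j'\}$ be bases of $H^0(H\otimes a)$ and $H^0(H\otimes a^{-1})$. The products $\sigma_i\sigma_j'$ are restrictions of forms $F_{ij}$ of degree $2r$ on $\P^2$. The $2\times2$ minors of $(F_{ij})$ vanish on $X$ and have degree $4r<d$, so they are zero. By unique factorization $F_{ij}=G_iG_j'$, with linearly independent forms $G_i$ of some degree $l$ and linearly independent forms $G_j'$ of degree $2r-l$. Each of the two families has at least $s-r>\binom{r+1}{2}$ members. Hence $l\geq r$ and $2r-l\geq r$, so $l=r$.

The rational section $\sigma_i/G_i$ of $a$ does not depend on $i$. Write its divisor as $D-D'$, with $D$ and $D'$ effective and disjoint. All the $G_i$ vanish on $D'$, so $D'$ imposes at most $r$ conditions on forms of degree $r$. But any subscheme of $\P^2$ of length $r+1$ imposes $r+1$ conditions on them. So $\deg D'\leq r$.

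{\it Step 3.} Let $k$ be minimal such that $\Gamma$ lies in the image of the map $X^{2k}\ra JX$ given by $\sum x_i-\sum x_i'$. By Step 2 we have $1\leq k\leq r$. (For $r=0$ this is already a contradiction.) Choose a curve $T$ and maps $x_1,\ldots,x_k,x_1',\ldots,x_k':T\ra X$ such that $u=\sum x_i-\sum x_i'$ maps $T$ onto $\Gamma$, say with degree $\delta$. Let $M$ be the sum of the degrees of these $2k$ maps.

For $x,y:T\ra X$ write $[x,y]=\deg(x,y)^*\cO(\Delta)$, where $\Delta\subset X\times X$ is the diagonal. The degree of the pull-back of $\theta$ is a quadratic form on maps $T\ra JX$. Its bilinear form takes the value $g\deg x$ on $(x,x)$ and $\frac12(\deg x+\deg y-[x,y])$ on $(x,y)$. Expanding, we get
$$
\delta\,(\theta\cdot\Gamma)=(g-1)M+\sum_{i,j}[x_i,x_j']-\sum_{i<j}\bigl([x_i,x_j]+[x_i',x_j']\bigr).
$$
By the minimality of $k$ we have $x_i\neq x_j'$, so $[x_i,x_j']\geq0$. The line bundle $(\cO_X(1)\boxtimes\cO_X(1))(-\Delta)$ is base point free, since it defines the morphism sending a pair of points to the line they span. Hence $[x,y]\leq d(\deg x+\deg y)$, and therefore
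\begin{equation} \label{eq6.3}
\delta\,(\theta\cdot\Gamma)\geq\bigl(g-1-(r-1)d\bigr)M\geq(r+1)\,dM.
\end{equation}

The scheme $u^{-1}(0)$ has length $\delta\mult_0\Gamma$. Since $k<d-1$, the Abel map of $X^{(k)}$ is a closed embedding. So the two maps $\sum x_i$ and $\sum x_i'$ from $T$ to $X^{(k)}$ agree on the scheme $u^{-1}(0)$. Let $f$ be a quotient of two general linear forms, and set
$$
\Phi=\prod_{i=1}^k \frac{f(x_i)}{f(x_i')}.
$$
Then $\Phi-1$ vanishes on the scheme $u^{-1}(0)$. It is not identically zero, because $\sum x_i$ and $\sum x_i'$ have disjoint supports at a general point of $T$ and $f$ is general. Thus $\delta\mult_0\Gamma\leq\deg\Phi\leq dM$. Together with \eqref{eq6.3}, this contradicts the choice of $\Gamma$.
\end{proof}

\begin{cor} \label{cor6.3}
If $h\geq1$ is a triangular number and $Y$ is a very general curve of genus $h$, then $h/\varepsilon(JY)\leq\min\{h,\sqrt{18h}\}$.
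\end{cor}

\begin{proof}
Write $h=(d-1)(d-2)/2$ with $d\geq3$. In a family, the Seshadri constant takes its largest value at a very general member \cite[Example 5.1.11]{L2}. So Lemma \ref{lem6.2} gives $\varepsilon(JY)\geq\lfloor(d+1)/4\rfloor\geq\max\{1,d/6\}$. Finally, $d\geq\sqrt{2h}$.
\end{proof}

\section{Lower bounds for the exponent}

We keep $JX$ fixed and let $Y$ degenerate. Some component of the limit curve still maps nontrivially to $JX$, but it may be contracted in the second factor. The following lemma deals with that case.

Let $\cC$ be a flat projective family of curves over a disc with coordinate $t$. Assume that $C_t$ is smooth for $t\neq0$ and that $C_0$ is reduced and nodal.

\begin{lem} \label{lem7.1}
Let $C'$ be a component of $C_0$ and $z$ a holomorphic function on a neighbourhood $U$ of $C'$ in $\cC$. Suppose that for all small $t\neq0$, the function $z$ takes each value at no more than $\mu$ points of $U\cap C_t$. Then the normalization of $C'$ has gonality at most $\mu$.
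\end{lem}

\begin{proof}
Let $\sigma$ be a local section of the family through a point $p\in C'$ which is smooth on $C_0$. Since $z$ is constant on $C'$, the function $z-z(\sigma(t))$ vanishes along $C'$, to some finite order $k$. As $C_0$ is reduced,
$$
F=\frac{z-z(\sigma(t))}{t^k}
$$
is holomorphic near the points of $C'$ which are smooth on $C_0$, and it restricts to a nonzero rational function on $C'$. This function vanishes at $p$, so it has some degree $\nu\geq1$.

For general $c\in\C$ the equation $F=c$ has $\nu$ simple solutions on $C'$, all of them smooth points of $C_0$. They persist on the nearby fibres. So $z$ takes the value $z(\sigma(t))+ct^k$ at $\nu$ points of $U\cap C_t$, and $\nu\leq\mu$.
\end{proof}

\begin{prop} \label{prop7.2}
Let $A$ be an abelian variety such that every curve with a nonconstant map to $A$ has gonality at least $n$. Then, for a very general curve $Y$ of genus $h\geq1$, every curve $C$ with nonconstant maps $\varphi:C\ra A$ and $\psi:C\ra JY$ satisfies
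$$
\frac1h\deg\psi^*\theta\geq\frac{n}{\kappa(h)}.
$$
\end{prop}

\begin{proof}
The data $(Y,C,\varphi,\psi)$ form countably many irreducible algebraic families. It suffices to prove the inequality for each family which dominates the moduli space of $Y$. Fix such a family. Since $\End(JY)=\Z$ for its very general member, we have $\psi_*\psi^*=e$ throughout, where $e=\frac1h\deg\psi^*\theta$.

We use induction on $h$. In each case we choose a degeneration $\cJ$ of $JY$ over a disc, whose other fibres come from our family. After a finite base change, stable reduction for maps \cite[Section 4.2]{FP} gives a family $\cC$ as above, with morphisms $\varphi:\cC\ra A$ and $\psi:\cC\ra\cJ$. Some component $C'$ of $C_0$ is not contracted by $\varphi$. By hypothesis its normalization has gonality at least $n$.

For $h=1$, let $\cJ$ be a family of plane cubics with irreducible nodal central fibre. If $\psi$ is nonconstant on $C'$, it maps $C'$ onto a rational curve with degree at most $e$, so $n\leq e$. Otherwise $\psi(C')$ is a point. Near this point $\cJ$ is either smooth over the disc or given by $zz'=t^k$. In both cases there is a local function $z$ which is injective on the fibres with $t\neq0$. Lemma \ref{lem7.1}, applied to $z\circ\psi$, again gives $n\leq e$.

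Now let $h\geq2$. By Gauss' theorem, $h-1$ is a sum of at most three triangular numbers. So $h=h_1+\cdots+h_s$ with positive triangular numbers $h_l$, where $h_1=1$ and $2\leq s\leq4$. Let $Y$ degenerate to a chain of very general curves $Y_l$ of genus $h_l$. Then $\cJ$ is an abelian scheme with central fibre $\prod JY_l$. The cycle $\Gamma=\psi_*[C_0]$ has class $e\,\theta^{h-1}/(h-1)!$. Hence, if $\theta_l$ denotes the pull-back of the polarization of $JY_l$,
\begin{equation} \label{eq7.1}
\theta_l\cdot\Gamma=eh_l\qquad\text{for all } l.
\end{equation}

Suppose first that $C'$ maps nontrivially to some $JY_l$. Its degree with respect to $\theta_l$ is at most $eh_l$ by \eqref{eq7.1}. The induction hypothesis gives $e\geq n/\kappa(h_l)\geq n/\kappa(h)$.

Suppose instead that $\psi(C')$ is a point $a$, and set $\mu=\mult_a\Gamma$. Choose a local coordinate $z$ on $\cJ$, vanishing at $a$, whose zero set is transversal to all branches of $\Gamma$ at $a$. Choose a small ball $B$ around $a$ such that $a$ is the only zero of $z$ on $\overline B\cap\psi(C_0)$. There is an $\eta>0$ such that $|z|>\eta$ on $\partial B\cap\psi(C_t)$ for all small $t$. By conservation of number, for $|c|<\eta$ the divisor $\{z=c\}$ meets the cycle $\psi_*[C_t]$ inside $B$ in exactly $\mu$ points, counted with multiplicities. So Lemma \ref{lem7.1} applies to $z\circ\psi$ on $U=\psi^{-1}(B\cap\{|z|<\eta\})$, and gives $n\leq\mu$.

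It remains to bound $\mu$. Every component $\Gamma'$ of $\Gamma$ has a nonconstant projection $p_l$ to some $JY_l$, and then
$$
\mult_a\Gamma'\leq\mult_{p_l(a)}(p_{l*}\Gamma')\leq\frac{\theta_l\cdot\Gamma'}{\varepsilon(JY_l)}.
$$
Summing over the components and using \eqref{eq7.1}, we get
$$
\mu\leq e\sum_{l=1}^s\frac{h_l}{\varepsilon(JY_l)}.
$$
By Corollary \ref{cor6.3} the sum is at most $h$. By the same corollary and the Cauchy-Schwarz inequality, it is also at most
$$
1+\sqrt{54(h-1)}\leq\sqrt{55h}<8\sqrt h.
$$
Hence $n\leq\mu\leq e\,\kappa(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
(a): Let $e\geq n$. By Section 2, both $X$ and $Y$ have maps of degree $e$ to $\P^1$. So both Jacobians have $(1,e)$-structures, and Theorem \ref{thm1.1} applies.

(b): Fix $e<n/\kappa(h)$. The pairs $(X,Y)$ for which $JX\times JY$ is a Prym-Tyurin variety of exponent $e$ form a countable union of constructible sets. For such a pair, Lemma \ref{lem2.1} gives a curve $C$ with nonconstant maps $C\ra JX$ and $\psi:C\ra JY$, where $\deg\psi^*\theta=eh$.

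If one of the constructible sets were dense, it would contain a nonempty open set. We could then choose in it a pair with $X$ as in Proposition \ref{prop6.1} and $Y$ as in Proposition \ref{prop7.2} for $A=JX$. This would give $e\geq n/\kappa(h)$, a contradiction. So a very general pair lies in none of these sets.

The last assertion follows from $\kappa(1)=1$.
\end{proof}

\end{document}
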